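\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\proofstart}{\noindent\textbf{Proof. }}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Dimension reduction by gradient descent in polynomial
time for almost all tree-structured hierarchical models\par}
\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
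Nonparametric regression is studied for regression functions on $[0,1]^d$
which are built, along a tree of arbitrary depth, from sums of
$(p,C)$--smooth functions of at most $d^*$ variables, where $p>1$. A deep
neural network estimate is constructed by projected gradient descent from
random initial weights. It uses $o(n)$ weights and $n^{3+o(1)}$ arithmetic
operations, and it requires no knowledge of the tree, of $p$ or of $d^*$.
For designs with a density bounded from above and below, its expected $L_2$
error is shown to be of order $n^{-2p/(2p+d^*)+\epsilon}$ whenever the
components of the model satisfy explicit nondegeneracy conditions. These
conditions are proven to hold for almost every choice of the components.
Hence for almost every such model the optimal dimension-free rate of deep
least squares estimates is attained, up to $\epsilon$ in the exponent, by
gradient descent in polynomial time.

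\vspace{0.2cm}
\noindent\textit{AMS classification:} Primary 62G08; secondary 62G20, 68T07.

\vspace{0.2cm}
\noindent\textit{Key words and phrases:} curse of dimensionality, gradient
descent, hierarchical models, neural networks, rate of convergence.

\section{Introduction}\label{se1}

\subsection{Deep learning}

The best known statistical explanation of the success of deep learning is
that deep networks exploit compositions. If a regression function is
composed of smooth functions of few variables, then least squares estimates
based on deep networks converge at a rate which does not involve the input
dimension (cf.\ Kohler and Krzy\.zak (2017), Bauer and Kohler (2019),
Schmidt-Hieber (2020) and Kohler and Langer (2021)).

These estimates are global minimizers of a nonconvex function, whereas
networks in applications are trained by gradient descent. Kohler and
Krzy\.zak (2022) derived rates of convergence for deep networks of polynomial
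size trained in this way, and obtained a dimension reduction for
\emph{sums} of functions of few variables. For \emph{compositions}, Kohler,
Krzy\.zak and Molinero R\"omer (2026a, Section 1) point out that the
following question is open: Can gradient descent achieve a dimension
reduction without an exponentially large network or exponentially many
steps? In this article we give a positive answer for almost all
compositions along trees.

\subsection{Nonparametric regression}

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically
distributed with values in $[0,1]^d\times\R$. We assume throughout that
\begin{equation}\label{eq:subg}
\EXP\{e^{c_1 Y^2}\}<\infty\quad\mbox{for some } c_1>0 .
\end{equation}
The quality of an estimate $m_n$ of $m(x)=\EXP\{Y|X=x\}$ is measured by
$\EXP\int|m_n(x)-m(x)|^2\PROB_X(dx)$ (cf.\ Gy\"orfi et al.\ (2002)).

\begin{definition}
Write $p=k+s$ with $k\in\N_0$ and $s\in(0,1]$. A function on $\R^r$ is
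\textbf{$(p,C)$--smooth} if its partial derivatives of order $k$ exist and
are H\"older continuous with exponent $s$ and constant $C$.
\end{definition}

For such functions of $d$ variables the optimal rate is $n^{-2p/(2p+d)}$
(Stone (1982)), which is slow if $d$ is large. We describe compositions as
follows.

\begin{definition}
A \textbf{graph} $\G$ consists of nodes $1,\dots,V$, where $V>d$, and, for
every $v>d$, of a nonempty system $\I_v$ of nonempty subsets of
$\{1,\dots,v-1\}$, none of which contains another. Its \textbf{order} $d^*$
is the largest cardinality of these subsets; we require $d^*\le d$. The
elements of $C_v=\bigcup_{I\in\I_v}I$ are the children of $v$. Given
\textbf{components} $g=(g_{v,I})$, $g_{v,I}:\R^I\to\R$, set
$u_v^g(x)=x^{(v)}$ for $v\le d$, and for $v>d$ set
\[
G_v^g(z)=\sum_{I\in\I_v}g_{v,I}(z_I),\qquad
z_v^g(x)=(u_i^g(x))_{i\in C_v},\qquad
u_v^g(x)=G_v^g(z_v^g(x)).
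\]
The function computed by $g$ is $f^g=u_V^g$. The nodes $v\le d$ are the
inputs and the nodes $d<v<V$ are \textbf{hidden}. A node $v>d$ is
\textbf{simple} if $|\I_v|=1$, and a \textbf{sum node} otherwise.

The graph is a \textbf{tree} if every input has at most one parent, every
hidden node has exactly one parent, and no set $I$ consists of a single
simple hidden node.
\end{definition}

The last requirement is only a normalization: if $I=\{v\}$ for a simple
hidden node $v$, the two components involved can be merged into one without
increasing the order. In a tree every node computes an interaction model in
its children. A child may enter many terms of this model, but different
children depend on disjoint groups of inputs. Examples are the interaction
models of Kohler and Krzy\.zak (2022) with or without an unknown link
function, nested additive models
$g_0(\sum_j g_j(\sum_k g_{j,k}(x^{(j,k)})))$ as in Horowitz and Mammen
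(2007), and the binary trees
$g_0(g_1(x^{(1)},x^{(2)}),g_2(x^{(3)},x^{(4)}))$ of Poggio et al.\ (2017).
The last two examples may have any depth.

\subsection{Main results}

We define a single estimate, which is computed by gradient descent in
$n^{3+o(1)}$ operations. We show that it achieves a rate close to
\[
n^{-\frac{2p}{2p+d^*}}
\]
for every nondegenerate tree of order $d^*$ with $(p,C)$--smooth components,
$p>1$ (Theorem \ref{th2}). We also show that arbitrary smooth components
become nondegenerate after almost every perturbation by polynomials of a
fixed degree (Theorem \ref{th3}). The components need not be monotone and
the coordinates of $X$ need not be independent.

The idea is that random initialization has to find the components only up to
an accuracy which does not depend on $n$. All finer details of all layers are
then learned by gradient descent. The obstacle is that the components are not
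identifiable. A hidden node can be transformed by a diffeomorphism which its
parent undoes, so the minimizers of the risk form a curved set of infinite
dimension. We deal with this in two ways. For the \textit{optimization} we
divide the training into epochs and penalize, with a small weight, the change
of the hidden nodes within an epoch. This makes each epoch almost a linear
least squares problem. For the \textit{identification} we show that the hidden
nodes of a network with small error are within a constant multiple of this
error of those of \emph{some} exact and smooth representation of $m$. This
representation changes from epoch to epoch. Its H\"older norm may grow, but
the error decreases much faster.

The first part of the argument applies to all graphs (Theorem \ref{th1}). We
prove the second part for trees only, and leave it open for general graphs.

\subsection{Discussion of related results}

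For networks of polynomial size learned by gradient descent, Kohler and
Krzy\.zak (2022) obtained rates close to $n^{-1/(1+d)}$ for $p\in[1/2,1]$,
and close to $n^{-1/(1+d^*)}$ in interaction models. Kohler (2025) reached
$n^{-2p/(2p+d)+\epsilon}$ for general $p$. Kohler, Krzy\.zak and Molinero
R\"omer (2026a, 2026b) treated designs on or near manifolds and replaced
$n^\epsilon$ by a logarithmic factor. Dimension-free rates for gradient
methods in hierarchical composition models are due to Kohler and Krzy\.zak
(2024, 2025), but these results leave the above question about the computing
time open. Braun, Kohler and Walk (2019) combined gradient descent with
repeated initialization in projection pursuit. Horowitz and Mammen (2007)
obtained the univariate rate in nested additive models for a global penalized
least squares estimate.

Efficient learning of hierarchies by gradient methods has been studied in
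other settings by Allen-Zhu and Li (2023), Dandi et al.\ (2025), Daniely
(2026) and Ren et al.\ (2026). There the hierarchy consists of polynomial
features, of labels or of the rules of a grammar, and not of unknown H\"older
smooth functions. Grohs and Tr\"odler (2026) prove local convergence of
projected gradient descent for a fixed finite network whose Jacobian has full
rank. To our knowledge, no gradient method with polynomial computing time was
known to achieve the rate $n^{-2p/(2p+d^*)+\epsilon}$ in the deep models
considered here.

We borrow several ideas. Networks of trainable splines go back at least to
the Kolmogorov--Arnold networks of Liu et al.\ (2024). Inequality
(\ref{eq:cone}) below is the tangential cone condition of Hanke, Neubauer and
Scherzer (1995). Trading growing H\"older norms against fast convergence is
the principle of Nash--Moser iteration (cf.\ H\"ormander (1976)). Lemma
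\ref{le6} combines a compactness argument in the spirit of Breiman and
Friedman (1985) with the smoothing of functional equations by integration
(cf.\ J\'arai (2005)). Our notion of ``almost every'' is the prevalence of
Hunt, Sauer and Yorke (1992).

\subsection{Notation}

For a function $h$ on $\R^r$ or on a box, $\|h\|_{C^s}$ is the maximum of the
supremum norms of its derivatives of orders $0,\dots,\lfloor s\rfloor$ and,
if $s$ is not an integer, of the H\"older constants with exponent
$s-\lfloor s\rfloor$ of the derivatives of order $\lfloor s\rfloor$. For
components we set $\|g\|_{C^s}=\max_{v,I}\|g_{v,I}\|_{C^s}$. The Euclidean
norm is $|\cdot|$. The norms of $L_2(\PROB_X)$ and $L_2([0,1]^d)$ are
$\|\cdot\|_X$ and $\|\cdot\|_2$. Truncation at $\pm\beta$ is denoted by
$T_\beta$. The letter $c$ stands for positive constants which may change from
line to line.

\subsection{Outline}

Section \ref{se2} defines the estimate, Section \ref{se3} states the three
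theorems, and Section \ref{se4} proves them.

\section{Definition of the estimate}\label{se2}

Let $n\ge16$. A \textit{configuration} $(\G,p,a)$ consists of a graph $\G$,
of order $d^*$ say, a number $p\in\mathbb{Q}\setminus\N$ with $p>1$, and
$a\in\N$. We first describe the network belonging to one configuration.

Set $q=\lceil p\rceil+d^*+1$ and use the activation function
$\sigma(t)=\max\{t,0\}^q$. Define the B-splines
\[
B(t)=\frac1{q!}\sum_{i=0}^{q+1}(-1)^i\binom{q+1}{i}\sigma(t-i),\qquad
B_{l,k}(z)=\prod_{i\in I}B(2^lz_i-k_i)\quad(l\in\N_0,\ k\in\mathbb{Z}^I).
\]
Each $B_{l,k}$ is a fixed network with two hidden layers, because a product
of at most $q$ numbers is a linear combination of $q$-th powers of affine
forms, and $t^q=\sigma(t)+(-1)^q\sigma(-t)$. Set
\[
L_n=\left\lfloor\frac{\log_2n}{2p+d^*}\right\rfloor,\qquad
g^{\bw}_{v,I}=\sum_{l=0}^{L_n}\sum_k w_{v,I,l,k}\cdot B_{l,k},
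\]
where $k$ runs through the indices for which $B_{l,k}$ does not vanish
identically on $[-a,a]^I$. The trainable weights are $\bw=(w_{v,I,l,k})$. We
write $f_\bw$ and $u_{\bw,v}$ for $f^g$ and $u^g_v$ with $g=g^\bw$.

The training consists of the epochs $j=a,\dots,j_n$, where
$j_n=\lceil(\log n)^{1/3}\rceil$. In the initial vector $\bw^{(a)}$ the
weights with $l\le2a^3$ are independent and uniformly distributed on
$[-a,a]$, and all other weights are zero. Set
\[
b_{j,l}=\min\big\{e^{-j^{5/2}},\,e^{j^2}2^{-lp}\big\},\qquad
\mu_j=e^{-8j^2},\qquad\lambda_n=\frac1n,\qquad t_n=n^2 .
\]
Epoch $j$ starts at $\bw^{(j,0)}=\bw^{(j)}$. It uses the box
\[
\W_j=\big\{\bw:\ |w_{v,I,l,k}-w^{(j)}_{v,I,l,k}|\le b_{j,l}
\mbox{ for all }v,I,l,k\big\}
\]
and, with $n_1=\lceil n/2\rceil$, the penalized empirical risk
\[
F_j(\bw)=\frac1{n_1}\sum_{i=1}^{n_1}\Big(|Y_i-f_\bw(X_i)|^2
+\mu_j\sum_{v\text{ hidden}}|u_{\bw,v}(X_i)-u_{\bw^{(j)},v}(X_i)|^2\Big).
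\]
We compute
\begin{equation}\label{eq:gd}
\bw^{(j,t+1)}=\mathrm{Proj}_{\W_j}\big(\bw^{(j,t)}
-\lambda_n\nabla F_j(\bw^{(j,t)})\big),\qquad
\bw^{(j+1)}=\frac1{t_n}\sum_{t=0}^{t_n-1}\bw^{(j,t)} .
\end{equation}
Here the Euclidean projection just clips each weight. The result of the run
is $T_{\log n}f_\bw$, where $\bw$ is the weight vector after the last epoch.

Let $h_n=3+\lceil\log\log\log n\rceil$. We perform
$K_n=\lceil(\log n)^2\rceil$ independently initialized runs for each
configuration in which $V-d$, $a$ and the numerator of $p$ are at most $h_n$.
The estimate $m_n$ is a result with the smallest empirical $L_2$ risk on the
remaining $n-n_1$ observations.

For large $n$ there are at most $\log n$ configurations, since their number
is bounded by $h_n^4\,2^{h_n2^{d+h_n}}$. Each network has at most
$n^{d^*/(2p+d^*)+o(1)}$ weights, so all networks together have $o(n)$
weights. At any point at most $(L_n+1)(q+1)^{d^*}$ B-splines of a component
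are nonzero. Hence one step in (\ref{eq:gd}) costs $n^{1+o(1)}$ arithmetic
operations, and $m_n$ costs $n^{3+o(1)}$.

\section{Main results}\label{se3}

\subsection{A general theorem}

Our first theorem holds for all graphs and all distributions of $X$. It
reduces the analysis of the estimate to the following identifiability
property, which refers neither to the sample nor to the algorithm.

\begin{definition}\label{de:stable}
Let $p>1$, $p\notin\N$. Compactly supported components $g^*$ with
$\|g^*\|_{C^p}<\infty$ are \textbf{$p$--stable} if there are
$\eta,\gamma\in(0,1]$ and $c_2>0$ with the following property. For all $g$
with $\|g\|_{C^p}<\infty$ and $\|g-g^*\|_{C^1}\le\eta$ there are components
$\tilde g$ such that $f^{\tilde g}=f^{g^*}$ on $[0,1]^d$ and
\begin{align}
\max_v\|u_v^{\tilde g}-u_v^g\|_X&\le c_2\,\|f^g-f^{g^*}\|_X,\label{S1}\\
\|\tilde g-g\|_{C^0}&\le c_2\,\|f^g-f^{g^*}\|_X^{\gamma},\label{S2}\\
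\|\tilde g\|_{C^p}&\le c_2\,(1+\|g\|_{C^p}).\label{S3}
\end{align}
\end{definition}

\begin{theorem}\label{th1}
Assume (\ref{eq:subg}). Let $\G$ be a graph of order $d^*$, let
$p\in\mathbb{Q}\setminus\N$, $p>1$, and assume $m=f^{g^*}$ with $p$--stable
components $g^*$. Then the estimate of Section \ref{se2} satisfies for every
$\epsilon>0$
\[
\EXP\int|m_n(x)-m(x)|^2\PROB_X(dx)\le c_3\cdot n^{-\frac{2p}{2p+d^*}+\epsilon}.
\]
The constant $c_3$ depends only on $\epsilon,\G,p,\eta,\gamma,c_1,c_2$ and on
bounds for $\|g^*\|_{C^p}$, for the supports of $g^*$ and for the expectation
in (\ref{eq:subg}).
\end{theorem}

\noindent\textbf{Remark 1.} The result is asymptotic. A single run is
successful with a probability which is bounded away from zero as
$n\to\infty$. But our bound on this probability is very small, so $c_3$ is
very large. It is the exponents of $n$, in the error and in the computing
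time, which are free of $d$.

\subsection{Rate of convergence for nondegenerate trees}

Consider a tree with continuously differentiable components $g^*$. We write
$u_v,z_v,G_v$ for $u_v^{g^*},z_v^{g^*},G_v^{g^*}$. The range of $u_v$ on
$[0,1]^d$ is an interval $U_v$, and the range of $z_v$ is the box
$Q_v=\prod_{i\in C_v}U_i$. Let $\A_v$ be the space of all continuous
functions on $Q_v$ of the form $\sum_{I\in\I_v}\alpha_I(z_I)$.

\begin{definition}\label{de:nondeg}
The components $g^*$ are \textbf{nondegenerate} if the following holds.
\begin{itemize}
\item[(N1)] No $G_v$ is constant on an axis-parallel segment of positive
length in $Q_v$.
\item[(N2)] If $v$ is a simple hidden node with parent $\bar v$, then there
is no $t\in U_v$ such that $\partial_vG_{\bar v}$ vanishes at all points of
$Q_{\bar v}$ whose coordinate $v$ equals $t$.
\item[(N3)] If $v$ is a hidden sum node, $\alpha\in\A_v$ is continuously
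differentiable, and $\nabla\alpha$ and $\nabla G_v$ are linearly dependent at
every point of $Q_v$, then $\alpha$ is an affine function of $G_v$.
\end{itemize}
\end{definition}

Condition (N2) says that the parent reacts to $v$ at each value of $v$.
Condition (N3) says that a nonlinear transformation of $G_v$ destroys its
form as a sum.

\begin{theorem}\label{th2}
Assume (\ref{eq:subg}), and assume that $X$ has a density which is bounded
away from zero and infinity on $[0,1]^d$. Let $m=f^{g^*}$ for a tree of order
$d^*$ with nondegenerate $(p,C)$--smooth components, where $p>1$ and $C>0$
are arbitrary real numbers. Then for every $\epsilon>0$ there is a constant
$c_4$, not depending on $n$, such that the estimate of Section \ref{se2}
satisfies
\[
\EXP\int|m_n(x)-m(x)|^2\PROB_X(dx)\le c_4\cdot n^{-\frac{2p}{2p+d^*}+\epsilon}.
\]
\end{theorem}

\noindent\textbf{Remark 2.} The exponent $2p/(2p+d^*)$ cannot be improved,
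even though $c_4$ may depend on $m$. This follows from the individual lower
bound for functions of $d^*$ variables in Chapter 3 of Gy\"orfi et al.\
(2002). Adding a fixed steep linear function makes these functions
nondegenerate and does not change the estimation problem.

\medskip
\noindent\textbf{Remark 3.} If there are no hidden nodes, the proof does not
use nondegeneracy. So the rate holds for every interaction model with $p>1$.

\subsection{Rate of convergence for almost all trees}

\begin{theorem}\label{th3}
Let $\G$ be a tree and let $p>1$.

\noindent\textbf{a)} There is $D=D(\G,p)$ with the following property. Let
$g^0$ be arbitrary $(p,C)$--smooth components. Then $g^0+P$ is nondegenerate
for Lebesgue almost every family $P=(P_{v,I})$ of polynomials of degree at
most $D$.

\noindent\textbf{b)} If (N1) holds, then (N3) holds at every hidden sum node
which has two children that do not lie in a common set $I$.
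\end{theorem}

\noindent\textbf{Remark 4.} Only the values of the components on bounded sets
matter. Hence by a) the rate of Theorem \ref{th2} holds for $m=f^{g^0+P}$,
for every $g^0$ and almost every $P$. In particular it holds with probability
one if the coefficients of $P$ are independent Gaussian variables with an
arbitrarily small positive variance.

\medskip
\noindent\textbf{Remark 5.} Often no perturbation is needed. A tree of simple
nodes is nondegenerate if the first partial derivatives of its components
have no zeros. In a nested additive model all hidden nodes are sum nodes to
which b) applies. So for \emph{every} nested additive model, of any depth, in
which no component is constant on an interval, the estimate achieves the
univariate rate $n^{-2p/(2p+1)+\epsilon}$.

\section{Proofs}\label{se4}

\subsection{Auxiliary results for the proof of Theorem \ref{th1}}

Our first lemma relates boxes of weights to H\"older balls.

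\begin{lemma}\label{le1}
Let $p>1$, $p\notin\N$, and $q\ge\lceil p\rceil+1$.

\noindent\textbf{a)} If $|w_{l,k}|\le b_l$, then
$h=\sum_{l\ge0}\sum_kw_{l,k}B_{l,k}$ satisfies
\[
\|h\|_{C^0}\le\sum_lb_l,\qquad\|h\|_{C^1}\le c\sum_l2^lb_l,\qquad
\|h\|_{C^p}\le c\,\sup_l2^{lp}b_l .
\]
\textbf{b)} Every $h:\R^r\to\R$ with $\|h\|_{C^p}<\infty$ has such an
expansion with
\[
|w_{l,k}|\le c\,\min\{\|h\|_{C^0},2^{-lp}\|h\|_{C^p}\},
\]
and with $w_{l,k}=0$ if the supports of $h$ and $B_{l,k}$ have distance
greater than $c$.
\end{lemma}

\proofstart
a) The B-splines of one level are a nonnegative partition of unity with
bounded overlap. So the derivatives of order $s\le q-1$ of the level $l$ part
of $h$ are bounded by $c2^{ls}b_l$. This gives the first two bounds. If
$b_l\le2^{-lp}$ and $s=\lfloor p\rfloor$, then the increment between $z$ and
$z'$ of a derivative of order $s$ of $h$ is at most
$c\sum_l2^{-l(p-s)}\min\{1,2^l|z-z'|\}\le c|z-z'|^{p-s}$.

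b) We use the tensor product form of the following facts from Chapter 5 of
DeVore and Lorentz (1993). The spline spaces of the levels $l$ are nested.
The B-spline coefficients of a spline are bounded by $c$ times its supremum
norm. There are linear quasi-interpolants $P_l$ onto these spaces which are
uniformly bounded in the supremum norm, act locally on the scale $2^{-l}$ and
reproduce polynomials of degree $q$. By Taylor's formula
$\|h-P_lh\|_{C^0}\le c2^{-lp}\|h\|_{C^p}$. Now take the coefficients of
$P_0h$ and of $P_lh-P_{l-1}h$, $l\ge1$.
\proofend

The next lemma bounds the linearization error by a small multiple of the
change of the hidden nodes. This is the reason for the penalty in $F_j$.

\begin{lemma}\label{le2}
Let $g,\tilde g$ be components, $\|g\|_{C^1}\le c_0$, and set
$\Delta_v=u_v^g-u_v^{\tilde g}$. The following bounds hold at every $x$, with
constants depending only on $\G$, $p$ and $c_0$.

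\noindent\textbf{a)}
$|\Delta_v|\le c\,\max_{i>d}|(G_i^g-G_i^{\tilde g})(z_i^{\tilde g})|$.

\noindent\textbf{b)} Let $\|g-\tilde g\|_{C^1}\le\omega\le1$,
$\|\tilde g\|_{C^p}\le R$ and $\beta=\min\{1,p-1\}$. Let $\dot u_v$ be the
derivative of $s\mapsto u_v^{g+s(g-\tilde g)}$ at $s=0$. Then
$|\dot u_v|\le c\,\omega$ and
\[
|\Delta_v-\dot u_v|\le c\,(\omega+R\omega^\beta)\max_{i<V}|\Delta_i| .
\]
\end{lemma}

\proofstart
For inputs we have $\Delta_v=\dot u_v=0$. For $v>d$ write
$G,\tilde G,z,\tilde z$ for $G_v^g,G_v^{\tilde g},z_v^g,z_v^{\tilde g}$. Part
a) follows by induction from
$\Delta_v=G(z)-G(\tilde z)+(G-\tilde G)(\tilde z)$. In b) the chain rule and
the mean value theorem give, for some $\zeta$ between $z$ and $\tilde z$,
\[
\dot u_v=(G-\tilde G)(z)+\nabla G(z)\cdot(\dot u_i)_{i\in C_v},\qquad
\Delta_v=(G-\tilde G)(z)+\nabla\tilde G(\zeta)\cdot(\Delta_i)_{i\in C_v}.
\]
The first identity yields $|\dot u_v|\le c\omega$. The difference of the two
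is
\[
\Delta_v-\dot u_v=(\nabla\tilde G(\zeta)-\nabla G(z))\cdot(\Delta_i)_{i\in C_v}
+\nabla G(z)\cdot(\Delta_i-\dot u_i)_{i\in C_v}.
\]
By a) we have $|\zeta-z|\le c\omega$, hence
$|\nabla\tilde G(\zeta)-\nabla G(z)|\le c(R\omega^\beta+\omega)$. Induction
on $v$ completes the proof.
\proofend

In the third lemma $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ are the
empirical norm and scalar product on one of the two halves of the sample, and
$\xi_i=Y_i-m(X_i)$.

\begin{lemma}\label{le3}
Assume (\ref{eq:subg}) and let $m$ be bounded. Let $\F$ be a class of
functions bounded by $2\log n$, which contains a $1/n$--net for the supremum
norm with at most $e^M$ elements, where $M\ge\log n$. Set
$\rho=c\,M(\log n)^2/n$ with $c$ sufficiently large. With probability at
least $1-c/n$ we have $\max_i|\xi_i|\le\log n$ and, for all $h\in\F$,
\[
\|h\|_X^2\le2\|h\|_n^2+\rho,\qquad\|h\|_n^2\le2\|h\|_X^2+\rho,\qquad
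|\langle\xi,h\rangle_n|\le\tfrac1{16}\|h\|_n^2+\rho .
\]
\end{lemma}

\proofstart
Set $\xi_i'=\xi_i1_{\{|\xi_i|\le\log n\}}$. By (\ref{eq:subg}) we have
$\xi_i'=\xi_i$ for all $i$ with probability at least $1-c/n$. Since
$\EXP\{\xi_1|X_1\}=0$, we also have $|\EXP\{\xi_1'h(X_1)\}|\le c/n$. The
variables $h(X_i)^2$ and $\xi_i'h(X_i)$ are bounded by $4(\log n)^2$, and
their variances are at most $4(\log n)^2\|h\|_X^2$. By Bernstein's
inequality, with probability at least $1-4e^{-2M}$ both of their averages
differ from their expectations by at most
\[
c\,\|h\|_X\log n\sqrt{M/n}+c\,M(\log n)^2/n
\le\tfrac1{32}\|h\|_X^2+c\,M(\log n)^2/n .
\]
A union bound gives the assertion on the net. Passing from the net to $\F$
changes each term by at most $c\log n/n$.
\proofend

\subsection{Proof of Theorem \ref{th1}}

We analyze the runs of the configuration $(\G,p,a)$. The constants $c$ and
$c_5$ below do not depend on $a$, $j$ or $n$. We first fix $a$ sufficiently
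large and then assume, as we may, that $n$ is sufficiently large. Then this
configuration is used by the estimate, and $L_n\ge2a^3$ and $j_n\ge a$. Set
\[
\delta_n=e^{2j_n^2}\cdot n^{-\frac p{2p+d^*}}=n^{-\frac p{2p+d^*}+o(1)} .
\]
The number $N_n$ of weights is $O(n^{d^*/(2p+d^*)})$, and $e^{j_n^2}$ grows
faster than any power of $\log n$. Therefore
\begin{equation}\label{eq:delta}
\frac{N_n(\log n)^3}{n}=o(\delta_n^2)\qquad\mbox{and}\qquad
e^{j_n^2}2^{-L_np}=o(\delta_n).
\end{equation}

In the \textit{first step of the proof} we show that with probability
$1-O(1/n)$ some run starts at a vector $\bw$ with
\begin{equation}\label{eq:init}
\|g^\bw-g^*\|_{C^1}\le\eta/2,\qquad\|g^\bw\|_{C^p}\le c,\qquad
\|f_\bw-m\|_X\le e^{-a^3}.
\end{equation}
Expand $g^*$ by Lemma \ref{le1} b) and keep the levels $l\le2a^3$. For large
$a$ all nonzero coefficients are weights of our network and lie in
$[-a+1,a-1]$. By Lemma \ref{le1} a) the truncated expansion has $C^p$ norm at
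most $c$. It differs from $g^*$ by at most $c2^{-2a^3p}$ in $C^0$ and by at
most $c2^{-2a^3(p-1)}$ in $C^1$. By Lemma \ref{le2} a), (\ref{eq:init}) holds
whenever the initial weights of the levels $l\le2a^3$ lie in a small box
around these coefficients. This box does not depend on $n$, so it is hit with
a probability $\pi>0$ which does not depend on $n$. Finally,
$(1-\pi)^{K_n}=O(1/n)$. From now on we consider a run satisfying
(\ref{eq:init}).

In the \textit{second step of the proof} we collect bounds which hold during
the whole run. Fix $s\in(1/p,1)$. From $\min\{x,y\}\le x^{1-s}y^s$ we get
$\sum_l2^lb_{j,l}\le c\exp(j^2-(1-s)j^{5/2})$. Lemma \ref{le1} a) shows for
$j\ge a$ and $\bw,\bw'\in\W_j$
\begin{equation}\label{eq:apriori}
\|g^\bw-g^{\bw'}\|_{C^1}\le\omega_j:=e^{-j^{9/4}},\qquad
\|g^{\bw^{(j)}}\|_{C^p}\le c\,e^{(j-1)^2},\qquad
\|g^{\bw}\|_{C^p}\le c\,e^{j^2}.
\end{equation}
For the last two bounds we have used $\bw^{(j+1)}\in\W_j$ and summed over the
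epochs. Since $\sum_{j\ge a}\omega_j\le\eta/2$, all $\W_j$ are subsets of the
deterministic set
\[
\W=\{\bw:\ \|g^\bw-g^*\|_{C^1}\le\eta,\ \mbox{all weights lie in }[-a-1,a+1]\}.
\]
Let $\F$ consist of the functions
\[
f_\bw-m,\qquad u_{\bw,v}-u_{\bw',v},\qquad\nabla_\bw f_\bw\cdot(\bw-\bw')
\qquad(\bw,\bw'\in\W).
\]
They are bounded by a constant. The $C^2$ norms of the components are bounded
by a power of $n$ on the cube of weights. So these functions depend on
$(\bw,\bw')$ with a Lipschitz constant which is a power of $n$, and Lemma
\ref{le3} applies with $M=O(N_n\log n)$. We work on the event of that lemma
for the first half of the sample. By (\ref{eq:delta}) we have
$\rho\le\delta_n^2$.

In the \textit{third step of the proof} we show that each epoch is almost
linear. Fix $j$ and define the vector-valued function
\[
\Phi(\bw)=\big(f_\bw,\ (\sqrt{\mu_j}\,u_{\bw,v})_{v\text{ hidden}}\big).
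\]
Let $\Phi'(\bw)$ be its derivative with respect to $\bw$. We claim that at
every $x$
\begin{equation}\label{eq:cone}
|\Phi(\bw)-\Phi(\bw')-\Phi'(\bw)(\bw-\bw')|\le\tfrac14|\Phi(\bw)-\Phi(\bw')|
\qquad(\bw,\bw'\in\W_j).
\end{equation}
By Lemma \ref{le2} b) and (\ref{eq:apriori}) this holds with $1/4$ replaced
by $c(\omega_j+e^{j^2}\omega_j^\beta)/\sqrt{\mu_j}$. This factor is at most
$c\exp(5j^2-\beta j^{9/4})$, which is less than $1/4$ for $j\ge a$.

Set $e_j=\|f_{\bw^{(j)}}-m\|_X$. In the next two steps we show that there is
a constant $c_5$ such that for $a\le j\le j_n$
\begin{equation}\label{eq:rec}
e_j\le e^{-j^3}+\sqrt{\delta_n}\qquad\mbox{implies}\qquad
e_{j+1}\le c_5\,(\sqrt{\mu_j}\,e_j+\delta_n).
\end{equation}

In the \textit{fourth step of the proof} we find a good weight vector in
$\W_j$. Apply Definition \ref{de:stable} to $g=g^{\bw^{(j)}}$, and expand
$\tilde g-g$ by Lemma \ref{le1} b). By (\ref{S2}), (\ref{S3}) and
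(\ref{eq:apriori}) the coefficients of level $l$ are bounded by
\[
c\,\min\big\{e^{-\gamma j^3}+\delta_n^{\gamma/2},\ e^{(j-1)^2}2^{-lp}\big\}
\le b_{j,l}.
\]
Here we have used that $a$ is large and that $j_n^{5/2}=o(\log n)$. Add to
$\bw^{(j)}$ those coefficients which are weights of our network. This gives a
vector $\tilde\bw\in\W_j$. On the cubes $[-a,a]^I$ the components
$g^{\tilde\bw}$ and $\tilde g$ differ by at most
$\sum_{l>L_n}b_{j,l}\le c\,e^{j^2}2^{-L_np}$. All values $u_v^{\tilde g}(x)$
lie in $[-a,a]$, because $\|\tilde g\|_{C^0}\le c$. So Lemma \ref{le2} a) and
(\ref{eq:delta}) yield $|u_{\tilde\bw,v}-u_v^{\tilde g}|\le\delta_n$ on
$[0,1]^d$ for all $v$. Set
\[
R=\Phi(\tilde\bw)-\big(m,\ (\sqrt{\mu_j}\,u_{\bw^{(j)},v})_{v\text{ hidden}}\big).
\]
From $f^{\tilde g}=m$, (\ref{S1}) and Lemma \ref{le3} we conclude
\begin{equation}\label{eq:R}
\|R\|_n^2\le c\,(\mu_je_j^2+\delta_n^2).
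\end{equation}

In the \textit{fifth step of the proof} we show that gradient descent does as
well as $\tilde\bw$. For $\bw\in\W_j$ set
$\Delta(\bw)=\Phi(\bw)-\Phi(\tilde\bw)$. By (\ref{eq:cone}) and Lemma
\ref{le3},
\begin{align*}
\tfrac12\nabla F_j(\bw)\cdot(\bw-\tilde\bw)
&=\langle\Delta(\bw)+R,\Phi'(\bw)(\bw-\tilde\bw)\rangle_n
-\langle\xi,\nabla_\bw f_\bw\cdot(\bw-\tilde\bw)\rangle_n\\
&\ge\tfrac34\|\Delta(\bw)\|_n^2-\tfrac54\|R\|_n\|\Delta(\bw)\|_n
-\tfrac{25}{256}\|\Delta(\bw)\|_n^2-\delta_n^2\\
&\ge\tfrac14\|\Delta(\bw)\|_n^2-2\|R\|_n^2-\delta_n^2 .
\end{align*}
The chain rule and $\sum_kB_{l,k}^2\le1$ give
$|\nabla_\bw u_{\bw,v}|^2\le c(L_n+1)$ on $\W$. Hence
$|\nabla F_j|^2\le c(\log n)^3$ on $\W_j$. The projection does not increase
the distance to $\tilde\bw$, so
\[
|\bw^{(j,t+1)}-\tilde\bw|^2\le|\bw^{(j,t)}-\tilde\bw|^2
-2\lambda_n\nabla F_j(\bw^{(j,t)})\cdot(\bw^{(j,t)}-\tilde\bw)
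+c\,\lambda_n^2(\log n)^3 .
\]
We sum over $t$ and use $|\bw^{(j)}-\tilde\bw|^2\le N_n$, (\ref{eq:delta})
and (\ref{eq:R}). This yields
\[
\frac1{t_n}\sum_{t=0}^{t_n-1}\|\Delta(\bw^{(j,t)})\|_n^2
\le c\Big(\|R\|_n^2+\delta_n^2+\frac{N_n}{\lambda_nt_n}
+\lambda_n(\log n)^3\Big)\le c\,(\mu_je_j^2+\delta_n^2).
\]
By (\ref{eq:cone}), the number $\|\Phi'(\tilde\bw)(\bw-\tilde\bw)\|_n$ lies
between $\frac34\|\Delta(\bw)\|_n$ and $\frac54\|\Delta(\bw)\|_n$. Its square
is convex in $\bw$. So Jensen's inequality shows
$\|\Delta(\bw^{(j+1)})\|_n^2\le c(\mu_je_j^2+\delta_n^2)$. The first
coordinate of $\Delta(\bw^{(j+1)})+R$ is $f_{\bw^{(j+1)}}-m$. Hence
(\ref{eq:R}) and Lemma \ref{le3} prove (\ref{eq:rec}).

In the \textit{sixth step of the proof} we derive the assertion. For
$j\ge a$ we have $c_5\sqrt{\mu_j}\le e^{-3j^2-3j-1}\le1/2$, and for large $n$
we have $2c_5\delta_n\le\sqrt{\delta_n}$. So (\ref{eq:init}) and
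(\ref{eq:rec}) give by induction
\[
e_j\le e^{-j^3}+2c_5\delta_n\qquad(j=a,\dots,j_n+1).
\]
Since $e^{-j_n^3}\le1/n$, with probability $1-O(1/n)$ one of the results $f$
satisfies $\|f-m\|_X\le c\,\delta_n$.

Now condition on the first half of the sample and on the initial weights.
Apply Lemma \ref{le3} to the second half and to the differences between the
results and $m$, with $M=\log n$. The definition of $m_n$ implies
\[
\|m_n-m\|_n^2-2\langle\xi,m_n-m\rangle_n\le\|f-m\|_n^2-2\langle\xi,f-m\rangle_n .
\]
Hence $\|m_n-m\|_X^2\le c\|f-m\|_X^2+c(\log n)^3/n\le c\,\delta_n^2$ outside
an event of probability $O(1/n)$. On that event the error is at most
$4(\log n)^2$.
\proofend

\subsection{Auxiliary results for the proof of Theorem \ref{th2}}

In this subsection $\G$ is a tree, $p>1$ is not an integer, and $g^*$ is
nondegenerate and compactly supported with $\|g^*\|_{C^p}<\infty$. By (N1)
all $U_v$ have positive length. Let $\nu_v$ be the distribution of $u_v$
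under the Lebesgue measure on $[0,1]^d$. The children of $v$ depend on
disjoint sets of inputs, so the distribution of $z_v$ is the product of the
$\nu_i$, $i\in C_v$.

Let $S_v$ be the set of inputs below $v$, and let $y$ be the vector of the
other inputs. The inputs in $S_v$ reach the output only through $v$. Treating
the value of $v$ as a free real variable we obtain a function $H_v^g$ with
\[
f^g(x)=H_v^g(u_v^g(x),y).
\]
Set $H_v=H_v^{g^*}$ and
\[
\Gamma_v=\{t\in U_v:\ \partial_tH_v(t,y)\neq0\mbox{ for some }y\}.
\]

We use two standard tools. The first are the following estimates for maps
between boxes (H\"ormander (1976), Appendix A). If the $C^1$ norms of
$h,h_1,h_2$ are bounded, and $h$ is univariate with $h'$ bounded away from
zero, then
\begin{equation}\label{eq:tame}
\|h_1\circ h_2\|_{C^p}\le c\,(1+\|h_1\|_{C^p}+\|h_2\|_{C^p}),\qquad
\|h^{-1}\|_{C^p}\le c\,(1+\|h\|_{C^p}).
\end{equation}
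Here $c$ depends only on $p$, the dimensions, these bounds, and upper and
lower bounds for the side lengths.

The second is inclusion--exclusion. For a function $\alpha$ on a box and a
point $y$ of the box,
\begin{equation}\label{eq:anova}
\alpha(z)=\sum_J\alpha^{y,J}(z_J),\qquad
\alpha^{y,J}(z_J)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}
\alpha(z_{J'},y_{(J')^c}),
\end{equation}
where $J$ runs through all sets of coordinates. So $\alpha$ has the form
$\sum_{I\in\I_v}\alpha_I(z_I)$ if and only if the mixed differences
$\alpha^{y,J}$ vanish for all $y$ and all $J$ which are not contained in any
$I\in\I_v$.

\begin{lemma}\label{le4}
\textbf{a)} On each compact subset of the interior of $U_v$, the measure
$\nu_v$ is bounded from below by a positive multiple of the Lebesgue measure.

\noindent\textbf{b)} Let $\Gamma$ be open and dense in $U_v$, and let
$i\in C_v$. On every segment in $Q_v$ parallel to the axis $i$, the points
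with $\partial_iG_v\neq0$ and $G_v\in\Gamma$ form an open and dense set.

\noindent\textbf{c)} $\Gamma_v$ is open and dense in $U_v$. If $v$ is a
simple hidden node, then $\Gamma_v=U_v$.
\end{lemma}

\proofstart
a) Let $[s_0,s_1]$ lie in the interior of $U_v$. Choose interior points
$x_0,x_1$ of the cube with $u_v(x_0)<s_0$ and $u_v(x_1)>s_1$. For all $h$ in
a small ball, the Lipschitz function
$\tau\mapsto u_v(x_0+h+\tau(x_1-x_0))$ on $[0,1]$ takes every value in
$[s_0,s_1]$. So the preimage of a Borel set $E\subseteq[s_0,s_1]$ has
Lebesgue measure at least a fixed multiple of that of $E$. Integrate over $h$
and use Fubini's theorem.

b) By (N1) the points with $\partial_iG_v\ne0$ are dense in the segment. Near
such a point $G_v$ maps the segment homeomorphically onto an interval.

c) Openness is clear. We proceed from the output, where $\Gamma_V=U_V$,
towards the inputs. Let $\bar v$ be the parent of $v$. Then
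$H_v(t,y)=H_{\bar v}(G_{\bar v}(t,z'),y')$, where the values $z'$ of the
other children of $\bar v$ and the inputs $y'$ outside $S_{\bar v}$ can be
chosen independently. Hence $t\in\Gamma_v$ as soon as
\[
\partial_vG_{\bar v}(t,z')\neq0\quad\mbox{and}\quad
G_{\bar v}(t,z')\in\Gamma_{\bar v}\qquad\mbox{for some }z' .
\]
By b) this holds for a dense set of $t$. Let $v$ be simple and hidden, and
let $t\in U_v$. By (N2) the first condition holds for some $z'$. By the
definition of a tree $\bar v$ has a second child. By b), a small change of
the value of this child achieves the second condition as well.
\proofend

In the next lemma we recover a hidden node from the output, up to a smooth
change of scale, by integrating out the other inputs.

\begin{lemma}\label{le5}
Let $v$ be hidden and let $\Gamma\subseteq\Gamma_v$ be compact. There are
$\eta,c>0$ such that for all $g$ with $\|g\|_{C^p}<\infty$ and
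$\|g-g^*\|_{C^1}\le\eta$ there is $\phi:U_v\to\R$ with
\begin{equation}\label{eq:phi}
\|\phi-\mathrm{id}\|_{C^1}\le1/2,\qquad\|\phi\|_{C^p}\le c\,(1+\|g\|_{C^p})
\end{equation}
and
\[
\|(u_v^g-\phi(u_v))\cdot1_\Gamma(u_v)\|_2\le c\,\|f^g-f^{g^*}\|_2 .
\]
\end{lemma}

\proofstart
For $s\in\Gamma$ set $\psi_s(y)=\partial_tH_v(s,y)$ and
\[
\Psi_s^g(t)=\int H_v^g(t,y)\,\psi_s(y)\,dy\qquad(t\in\R).
\]
Then $(\Psi_s^{g^*})'(s)=\int\psi_s^2>0$. By the chain rule $\Psi_s^g$ tends
to $\Psi_s^{g^*}$ in $C^1$ as $\eta\to0$, uniformly in $g$. So there are
$\rho_s,\kappa_s>0$ such that, for small $\eta$, we have
$(\Psi_s^g)'\ge\kappa_s$ on $[s-2\rho_s,s+2\rho_s]$. The function
\[
\phi_s=(\Psi_s^g)^{-1}\circ\Psi_s^{g^*}
\]
is then defined on $[s-\rho_s,s+\rho_s]$ for small $\eta$, and it tends there
to the identity in $C^1$. Repeated use of (\ref{eq:tame}) bounds the $C^p$
norms of $H_v^g$, $\Psi_s^g$ and $\phi_s$ by $c(1+\|g\|_{C^p})$.

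If $|u_v(x)-s|\le\rho_s$ and $\eta$ is small, then
$|u_v^g(x)-s|\le2\rho_s$. Since $u_v$ and $u_v^g$ do not depend on $y$, we
get
\begin{align*}
\kappa_s\,|u_v^g(x)-\phi_s(u_v(x))|
&\le|\Psi_s^g(u_v^g(x))-\Psi_s^{g^*}(u_v(x))|\\
&=\Big|\int(f^g-f^{g^*})(x_{S_v},y)\,\psi_s(y)\,dy\Big| .
\end{align*}
The right-hand side has $L_2$ norm at most $c\|f^g-f^{g^*}\|_2$. Choose,
independently of $g$, finitely many smooth functions $\chi_s\ge0$ with
support in $(s-\rho_s,s+\rho_s)$ whose sum is one on $\Gamma$. Then
$\phi=\mathrm{id}+\sum_s\chi_s\cdot(\phi_s-\mathrm{id})$ has all the asserted
properties.
\proofend

For a sum node Lemma \ref{le5} is not sufficient. The set $\Gamma_v$ may be
smaller than $U_v$, and $\phi\circ G_v$ need not be a sum. The following
lemma solves both problems.

\begin{lemma}\label{le6}
Let $v$ be a hidden sum node, $G=G_v$ and $\nu=\bigotimes_{i\in C_v}\nu_i$.
There are a compact set $\Gamma\subseteq\Gamma_v$ and $c>0$ such that for all
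$\alpha\in\A_v$ and all continuous $\phi:U_v\to\R$
\[
\min_{\ell\text{ affine}}\|\alpha-\ell\circ G\|_{L_2(\nu)}
\le c\,\|(\alpha-\phi\circ G)\cdot1_\Gamma(G)\|_{L_2(\nu)} .
\]
\end{lemma}

\proofstart
Let $\Omega$ be the set of all interior points of $Q_v$ with $\nabla G\neq0$
and $G\in\Gamma_v$. By Lemma \ref{le4} it is open and dense in $Q_v$. So
$\Gamma^\circ=G(\Omega)$ is open in $\R$ and dense in $U_v$. Choose compact
sets $\Gamma^{(k)}\subset\Gamma^\circ$ which eventually contain every compact
subset of $\Gamma^\circ$.

Suppose that the lemma is false. After subtracting affine functions and
normalizing, we find $\alpha_k\in\A_v$ and $\phi_k$ such that, in $L_2(\nu)$,
\begin{equation}\label{eq:contra}
\|\alpha_k\|=1,\qquad\alpha_k\perp1,\qquad\alpha_k\perp G,\qquad
\|(\alpha_k-\phi_k\circ G)\cdot1_{\Gamma^{(k)}}(G)\|\to0 .
\end{equation}
Fix an irrational number $\beta$ with $0<\beta<\min\{1,p-1\}$.

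In the \textit{first step of the proof} we express $\alpha_k$ through a
smoothing operator. As $v$ is a sum node, $C_v$ is not contained in any
$I\in\I_v$. So the mixed difference in all coordinates vanishes, that is,
\begin{equation}\label{eq:box}
\alpha_k(z)=\sum_{J\subsetneq C_v}\varepsilon_J\,\alpha_k(z_J,y_{J^c}),
\qquad\varepsilon_J=(-1)^{|J^c|+1}.
\end{equation}
For each such $J$ fix a coordinate $i(J)\in J^c$. Let $z^0\in Q_v$. By Lemma
\ref{le4} b), the points $y$ for which $\partial_{i(J)}G\neq0$ and
$G\in\Gamma^\circ$ hold at $(z^0_J,y_{J^c})$ form an open and dense subset of
$Q_v$. Hence there is an interior point $y^0$ which has this property for all
$J$ simultaneously.

Choose a small box $O$ which is a neighborhood of $z^0$ in $Q_v$, and a
smooth product density $\psi$ supported in a small box around $y^0$ in the
interior of $Q_v$. Then at all points $(z_J,y_{J^c})$ with $z\in O$ and $y$
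in the latter box, $|\partial_{i(J)}G|$ is bounded away from zero and $G$
lies in a compact set $\Gamma'\subset\Gamma^\circ$. Define
\[
(\K\phi)(z)=\sum_{J\subsetneq C_v}\varepsilon_J
\int\phi(G(z_J,y_{J^c}))\,\psi(y)\,dy\qquad(z\in O).
\]
In the term $J$ substitute $t=G(z_J,y_{J^c})$ for the variable $y_{i(J)}$. We
obtain
\begin{equation}\label{eq:kernel}
(\K\phi)(z)=\int\phi(t)\,\kappa_0(z,t)\,dt,\qquad
\nabla(\K\phi)(z)=\int\phi'(t)\,\kappa_1(z,t)\,dt .
\end{equation}
The second formula holds for smooth $\phi$, and is obtained by
differentiating before the substitution. The kernels involve only first
derivatives of $G$. Therefore they are bounded and H\"older continuous with
exponent $\beta$ in $(z,t)$, and they vanish for $t\notin\Gamma'$.

Now integrate (\ref{eq:box}) against $\psi(y)\,dy$. By Lemma \ref{le4} a)
each factor of this measure is bounded by $c\,\nu_i$. So Jensen's inequality
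and (\ref{eq:contra}) give
\begin{equation}\label{eq:close}
\|(\alpha_k-\K\phi_k)\cdot1_O\|_{L_2(\nu)}
\le c\,\|(\alpha_k-\phi_k\circ G)\cdot1_{\Gamma'}(G)\|_{L_2(\nu)}\to0 .
\end{equation}

In the \textit{second step of the proof} we pass to the limit. The
distribution of $G$ under $\nu$ is $\nu_v$. By (\ref{eq:contra}) and Lemma
\ref{le4} a), the $\phi_k$ are eventually bounded in $L_2(\Gamma',dt)$. By
(\ref{eq:kernel}) the $\K\phi_k$ are then bounded and equicontinuous on $O$.
Finitely many of the neighborhoods $O$ cover $Q_v$, and $\nu$ has full
support. So (\ref{eq:close}) and the Arzel\`a--Ascoli theorem show that a
subsequence of $\alpha_k$ converges in $L_2(\nu)$ to a continuous function
$\alpha$. It has norm one and is orthogonal to $1$ and $G$. The mixed
differences which characterize $\A_v$ vanish for $\nu\otimes\nu$--almost all
$(z,y)$, and by continuity for all $(z,y)$. Thus $\alpha\in\A_v$.

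By (\ref{eq:contra}), along this subsequence $\phi_k$ is a Cauchy sequence in
$L_2(\nu_v)$ on each compact subset of $\Gamma^\circ$. Call its limit $\phi$.
By Lemma \ref{le4} a) we have $\alpha=\phi\circ G$ Lebesgue almost everywhere
on $\Omega$, and
\[
\alpha=\K\phi\quad\mbox{on each of the sets }O .
\]
Near a point of $\Omega$, the function $G$ is one coordinate of a $C^1$
chart. Therefore, after a change on a Lebesgue null set, $\phi$ is continuous
on $\Gamma^\circ$ and $\alpha=\phi\circ G$ holds everywhere on $\Omega$. For
the same reason, if $\alpha$ is H\"older continuous with exponent $s<1$, then
so is $\phi$, locally on $\Gamma^\circ$.

In the \textit{third step of the proof} we show that $\alpha$ is continuously
differentiable. Assume that $\phi$ is locally H\"older continuous with
exponent $s\in[0,1)$, where $s=0$ means continuous. For a fixed set $O$ we
may cut off $\phi$ smoothly outside a neighborhood of $\Gamma'$. Mollify an
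antiderivative of $\phi$ with an even kernel on the scales $2^{-l}$, and take
successive differences. This gives a uniformly convergent expansion
$\phi=\sum_{l\ge0}\chi_l'$ with smooth $\chi_l$ and
\[
\|\chi_l^{(r)}\|_{C^0}\le c\,2^{-l(1+s-r)}\qquad(r=0,1,2).
\]
If $\kappa$ is compactly supported and H\"older continuous with exponent
$\beta$, then
\[
\Big|\int\chi'\kappa\,dt\Big|\le c\,\big(h^\beta\|\chi'\|_{C^0}
+h^{\beta-1}\|\chi\|_{C^0}\big)\qquad(0<h\le1).
\]
To see this, replace $\kappa$ by its mollification on the scale $h$ and
integrate by parts. With $h=2^{-l}$, (\ref{eq:kernel}) now yields
\[
|\K\chi_l'|\le c\,2^{-l(s+\beta)},\qquad
|\nabla\K\chi_l'|\le c\,2^{-l(s+\beta-1)} .
\]
Summing over $l$ as in Lemma \ref{le1} a), we see that $\alpha$ is H\"older
continuous with exponent $s+\beta$ if $s+\beta<1$, and continuously
differentiable if $s+\beta>1$. We start with $s=0$ and repeat the argument.
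Since $\beta$ is irrational, we reach the second case after finitely many
repetitions.

Because $\alpha=\phi\circ G$ on the dense open set $\Omega$, the gradients of
$\alpha$ and $G$ are linearly dependent everywhere. By (N3), $\alpha$ is an
affine function of $G$. This is impossible, since $\alpha$ has norm one and
is orthogonal to $1$ and $G$.
\proofend

\subsection{Proof of Theorem \ref{th2}}

We decrease $p$ slightly so that it is rational, greater than one and not an
integer. The loss is absorbed by $\epsilon$. We also multiply the components
by smooth cut-off functions which equal one near the ranges of their
arguments. Then we are in the setting of the previous subsection, and by
Theorem \ref{th1} it suffices to show that $g^*$ is $p$--stable. By the
assumption on the density we may replace $\|\cdot\|_X$ by $\|\cdot\|_2$.

Let $\|g-g^*\|_{C^1}\le\eta$ with $\eta$ sufficiently small, and set
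$e=\|f^g-m\|_2$. Then $e\le c\,\eta$. No constant below depends on $g$.

In the \textit{first step of the proof} we construct, by induction on $v$,
functions $\phi_v:U_v\to\R$ which satisfy (\ref{eq:phi}) and
\begin{equation}\label{eq:nodes}
\|u_v^g-\phi_v(u_v)\|_2\le c\,e,
\end{equation}
and which are affine unless $v$ is a simple hidden node. For the inputs and
the output we take the identity. For a simple hidden node we use Lemma
\ref{le5} with $\Gamma=U_v$, which is allowed by Lemma \ref{le4} c).

For a hidden sum node we take $\Gamma$ from Lemma \ref{le6} and then $\phi$
from Lemma \ref{le5}. The function
$\alpha(z)=G_v^g((\phi_i(z_i))_{i\in C_v})$ belongs to $\A_v$. By
(\ref{eq:nodes}) for the children, $\|\alpha\circ z_v-u_v^g\|_2\le c\,e$.
Hence $\|(\alpha-\phi\circ G_v)1_\Gamma(G_v)\|_{L_2(\nu)}\le c\,e$. Lemma
\ref{le6} now gives an affine $\phi_v$ with (\ref{eq:nodes}). It satisfies
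$\|\phi_v(u_v)-u_v\|_2\le c\,\eta$. As $u_v$ is not constant, both
coefficients of $\phi_v-\mathrm{id}$ are at most $c\,\eta$ in absolute value.
This implies (\ref{eq:phi}).

In the \textit{second step of the proof} we define the new node functions. On
the box $\tilde Q_v=\prod_{i\in C_v}\phi_i(U_i)$ set
\[
\tilde G_v(z)=\phi_v\big(G_v((\phi_i^{-1}(z_i))_{i\in C_v})\big).
\]
This is a sum of functions of the $z_I$, $I\in\I_v$, because $v$ is simple or
$\phi_v$ is affine. By (\ref{eq:phi}) the side lengths of $\tilde Q_v$ are
comparable to those of $Q_v$, and (\ref{eq:tame}) gives
$\|\tilde G_v\|_{C^p}\le c(1+\|g\|_{C^p})$.

A function $h$ on $[0,1]^d$ with $\|h\|_{C^1}\le c$ satisfies
$\|h\|_{C^0}^{d+2}\le c\|h\|_2^2$, since $|h|\ge\|h\|_{C^0}/2$ on a cube with
side length $\|h\|_{C^0}/c$. So (\ref{eq:nodes}) implies
$|u_v^g-\phi_v(u_v)|\le c\,e^\gamma$ everywhere, where $\gamma=2/(d+2)$.
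Every $z\in\tilde Q_v$ equals $(\phi_i(u_i(x)))_{i\in C_v}$ for some $x$.
Then $\tilde G_v(z)=\phi_v(u_v(x))$ and
$|G_v^g(z)-u_v^g(x)|\le c\,e^\gamma$. Therefore the difference
$D_v=\tilde G_v-G_v^g$ satisfies on $\tilde Q_v$
\begin{equation}\label{eq:D}
\|D_v\|_{C^0}\le c\,e^\gamma,\qquad\|D_v\|_{C^p}\le c\,(1+\|g\|_{C^p}).
\end{equation}

In the \textit{third step of the proof} we define $\tilde g$. By
(\ref{eq:anova}) we can write $D_v(z)=\sum_{I\in\I_v}D_{v,I}(z_I)$, where
each $D_{v,I}$ satisfies (\ref{eq:D}) on the projection of $\tilde Q_v$.
Extend $D_{v,I}$ to $\R^I$ by higher order reflection in each coordinate,
followed by a cut-off. This extension is bounded both in $C^0$ and in $C^p$,
so (\ref{eq:D}) is preserved. Set $\tilde g_{v,I}=g_{v,I}+D_{v,I}$. Then
(\ref{S2}) and (\ref{S3}) hold. Moreover $G_v^{\tilde g}=\tilde G_v$ on
$\tilde Q_v$, so induction on $v$ shows $u_v^{\tilde g}=\phi_v(u_v)$ on
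$[0,1]^d$. In particular $f^{\tilde g}=m$, and (\ref{eq:nodes}) is
(\ref{S1}).
\proofend

\subsection{Auxiliary results for the proof of Theorem \ref{th3}}

We reduce (N3) to linear algebra on a finite grid $Z=Z_1\times\dots\times
Z_r$. Let $\B_i$ be the space of all arrays $Z\to\R$ whose mixed differences
in the $r-1$ coordinates other than $i$ vanish. By (\ref{eq:anova}), $\B_i$
is spanned by the arrays which do not depend on some coordinate $k\neq i$.

\begin{lemma}\label{le7}
Let $r\ge3$. The cardinalities $|Z_i|\ge2$ can be chosen such that for almost
every $h=(h_1,\dots,h_r)\in\prod_i\B_i$ the following holds. Every
$a\in\prod_i\B_i$ which satisfies
\begin{equation}\label{eq:lin}
a_i\cdot h_1=a_1\cdot h_i\quad\mbox{on }Z\qquad(i=2,\dots,r)
\end{equation}
is a scalar multiple of $h$.
\end{lemma}

\proofstart
The system (\ref{eq:lin}) is linear in $a$, its coefficients are linear in
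$h$, and $a=h$ is a solution. A minor which is nonzero for one $h$ is nonzero
for almost all $h$. So it suffices to find one $h$ for which the space of
solutions has dimension one.

Let $Z_1=\dots=Z_{r-1}=\mathbb{Z}/N\mathbb{Z}$ and let $Z'$ be their product.
Let $\B$ be the space of all arrays on $Z'$ whose mixed differences in all
$r-1$ coordinates vanish. For large $N$ there is $b:Z'\to\{0,1\}$ such that
every $z\in Z'$ is a corner of a box on whose other corners $b$ equals
$1-b(z)$. Indeed, the $N-1$ boxes with opposite corners $z$ and
$z+(t,\dots,t)$, $t\neq0$, have only the corner $z$ in common. So a uniformly
random $b$ fails with probability at most
$N^{r-1}(1-2^{-2^{r-1}})^{N-1}$, which is less than one for large $N$.

For this $b$, the relations $\tau\in\B$ and $b\tau\in\B$ imply $\tau=0$,
because the mixed difference of $(b-1+b(z))\tau$ over the box belonging to
$z$ is $\pm\tau(z)$.

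Let $Z_r$ be the set of all axis-parallel lines $\ell$ in $Z'$. Set
\[
h_1=1,\qquad h_2(z,\ell)=b(z),\qquad h_r(z,\ell)=1_\ell(z),
\]
and $h_i=0$ for all other $i$. Then $h_i\in\B_i$. Let $a$ solve
(\ref{eq:lin}), so that $a_i=a_1h_i$. The mixed differences of $a_1$ and
$a_2$ in all $r$ coordinates vanish. Hence
$\tau=a_1(\cdot,\ell)-a_1(\cdot,\ell')$ satisfies $\tau\in\B$ and
$b\tau\in\B$, and so $a_1$ does not depend on $\ell$. Now $a_r\in\B_r$ means
that $a_11_\ell\in\B$ for all $\ell$. Taking boxes with one edge in $\ell$,
we see that $a_1$ is constant on every line. Thus $a_1$ is constant.
\proofend

\subsection{Proof of Theorem \ref{th3}}

By Fubini's theorem, a measurable set of families $P$ is a null set if it
meets every translate of a fixed linear subspace in a null set of that
translate. In the first two steps we use this for countably many
$\sigma$-compact sets, and we denote by $G$ the node function before the
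perturbation from the subspace is added.

In the \textit{first step of the proof} we treat (N1). Fix $v$ and
$i\in C_v$, set $M=|C_v|$, and fix distinct rational numbers
$t_0,\dots,t_M$. Add a polynomial $\pi(z_i)$ of degree at most $M$ to a
component with $i\in I$. The vector $(\pi(t_k))_k\in\R^{M+1}$ parametrizes
$\pi$ linearly. If the perturbed function is constant on a segment in
direction $i$ which passes through the values $t_0,\dots,t_M$, then this
vector belongs to
\[
\{(s-G(t_k,z'))_{k=0,\dots,M}:\ s\in\R,\ z'\in\R^{M-1}\}.
\]
This is a locally Lipschitz image of $\R^M$, hence a null set. Every segment
of positive length passes through $M+1$ rational values. So (N1) holds for
almost every $P$, and then all $Q_v$ have interior points.

In the \textit{second step of the proof} we treat (N2). Let $v$ be a simple
hidden node with parent $\bar v$. Some $I\in\I_{\bar v}$ contains $v$ and
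another child $i$. Fix an integer $N>1/\min\{1,p-1\}$. Fix distinct rational
values $z'_1,\dots,z'_N$ of the vector of the children other than $v$, which
differ only in their coordinates $i$. Call these coordinates
$s_1,\dots,s_N$. Add $t\cdot\pi(z_i)$ to $g_{\bar v,I}$, where $t$ is the
coordinate $v$ and $\pi$ has degree less than $N$. If the perturbed
derivative in direction $v$ vanishes at all points $(t,z'_k)$ for some $t$,
then $(\pi(s_k))_k$ lies on the curve
\[
t\mapsto(-\partial_vG(t,z'_k))_{k=1,\dots,N}.
\]
This curve is locally H\"older continuous with exponent $\min\{1,p-1\}$. So
its Hausdorff dimension is less than $N$, and it is a null set. Together with
(N1) this gives (N2) for almost every $P$.

In the \textit{third step of the proof} we assume (N1) and reduce (N3) to a
statement about slices. Let $v$ be a hidden sum node, $G=G_v$, and let
$\alpha$ be as in (N3). Let $F\subseteq C_v$ be a minimal set which is not
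contained in any $I\in\I_v$. Number its elements $1,\dots,r$, where $r\ge2$,
and denote the other coordinates, if there are any, by $z'$. We claim that it
suffices to show
\begin{equation}\label{eq:slice}
\partial_1\alpha(z)=s(z')\cdot\partial_1G(z)\qquad(z\in Q_v)
\end{equation}
for some function $s$.

Indeed, by (N1) each interior value of $z'$ belongs to an interior point with
$\partial_1G\neq0$. Near this point the linear dependence of the gradients
gives $\alpha=\phi\circ G$ with a continuously differentiable $\phi$, so
$\phi'(G(z))=s(z')$. Varying $z_1$ shows that $\phi'$ is locally constant.
Hence $s$ is locally constant, and thus constant, in the interior. Then
$\nabla\alpha=s\nabla G$ on the dense set of interior points with
$\partial_1G\neq0$. So $\alpha-sG$ is constant, as required.

If $r=2$, then $\partial_1\alpha$ and $\partial_1G$ do not depend on $z_2$,
and $\partial_2\alpha$ and $\partial_2G$ do not depend on $z_1$. Given $z'$,
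choose $z_2$ with $\partial_2G\neq0$. Then (\ref{eq:slice}) follows from
$\partial_1\alpha\,\partial_2G=\partial_2\alpha\,\partial_1G$. This proves
b).

In the \textit{fourth step of the proof} we show (\ref{eq:slice}) for
$r\ge3$ and almost every $P$. Fix a rational $z'$ and a rational grid
$Z\subset\R^r$ of the size given by Lemma \ref{le7}. Every $I\in\I_v$ misses
an element of $F$. So the restrictions $h_i$ of $\partial_iG(\cdot,z')$ to
$Z$ belong to $\B_i$. The same holds for $\partial_i\alpha(\cdot,z')$ if the
grid lies in $Q_v$.

By the minimality of $F$, each set $F\setminus\{k\}$ is contained in some
$I\in\I_v$. By Hermite interpolation, a polynomial in the variables
$F\setminus\{k\}$ can have arbitrary gradients at the points of the projected
grid, provided $D$ is large enough in terms of $|Z|$. So the affine map
$P\mapsto h$ is onto $\prod_i\B_i$. Hence, for almost every $P$, the
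conclusion of Lemma \ref{le7} holds for all rational $z'$ and $Z$
simultaneously.

For such a $P$, the array $(\partial_i\alpha)_{i\le r}$ is a multiple of
$(\partial_iG)_{i\le r}$ on every rational grid in $Q_v$. Any two rational
interior points $z,\bar z$ with the same $z'$ lie in such a grid. Therefore
\[
\partial_1\alpha(z)\,\partial_1G(\bar z)=\partial_1\alpha(\bar z)\,\partial_1G(z).
\]
By continuity this holds for all $z,\bar z\in Q_v$ with the same $z'$.
Choosing $\bar z$ with $\partial_1G(\bar z)\neq0$ we obtain
(\ref{eq:slice}). All degrees used above depend only on $\G$ and $p$, which
completes the proof of a).
\proofend

\end{document}
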